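\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\ind}{ind}

\title{Sasahira's stabilization formula by blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sasahira proved that the $2$-torsion instanton invariant of $Y\#(S^2\times S^2)$ recovers the Donaldson invariant of a non-spin $4$-manifold $Y$ modulo $2$. His proof analyses an obstructed gluing problem with a bubbling instanton. We show that one blow-up removes both the obstruction and the bubble. The formula then follows from unobstructed gluing and the cohomology ring of $SO(3)$. The proof includes the case $b^+(Y)=1$.
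\end{abstract}

\maketitle

\section{Introduction}

All $4$-manifolds are smooth, closed, oriented and simply connected. A \emph{bundle} on $X$ means an $SO(3)$-bundle $P$ with $w_2(P)=w_2(X)$. It is determined by the integer $p_1(P)\equiv\sigma(X) \pmod 4$. Put
\[
\delta(P)=-2p_1(P)-3(1+b^+(X)),\qquad \iota(P)=\tfrac14\bigl(p_1(P)-\sigma(X)\bigr).
\]
Thus $\delta(P)$ is the expected dimension of the instanton moduli space $M(P)$. Call a class in $H_2(X;\Z)$ \emph{even} or \emph{odd} according to the parity of its square. Odd classes exist exactly when $X$ is non-spin.

Let $X$ be non-spin with $b^+(X)>0$, and let $z$ be a list of $d$ even classes. If $\delta(P)=2d$, the Donaldson invariant of $z$ is an integer, and we write $q_X(z)\in\Z_2$ for its reduction. If $\delta(P)=2d+1$ and $\iota(P)$ is even, Sasahira \cite{S1} defines a torsion invariant $q^u_X(z)\in\Z_2$, which he denotes by $q_X^{u_1}$. In both cases $d$ determines $P$. The definitions are given in Section~\ref{s:def}.

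\begin{theorem}[{\cite[Theorem 3.1]{S1}}]\label{main}
Let $Y$ be non-spin with $b^+(Y)$ odd. Let $Q$ be a bundle on $Y$ with $p_1(Q)\equiv\sigma(Y)+4\pmod 8$ and $\delta(Q)=2d\ge0$. Let $\Sigma,\Sigma'$ be the classes of the two factors of $S^2\times S^2$. Then for every list $z$ of $d$ even classes of $Y$,
\[
q^u_{Y\#(S^2\times S^2)}(z,\Sigma,\Sigma')=q_Y(z).
\]
If $b^+(Y)=1$, the right side may be computed with any generic metric.
\end{theorem}

The arXiv version of \cite{S1} states this for $b^+(Y)\ge3$, and also applies it to $Y=\CP$ to obtain the following example. Here $h_1,h_2,e$ are the standard generators.

\begin{theorem}[{\cite[Theorem 4.1]{S1}}]\label{example}
$q^u_{2\CP\#\CPb}(e-h_1,\,h_2-e)=1$.
\end{theorem}

\subsection*{Previous work}
Theorem~\ref{main} is the non-spin analogue of a theorem of Fintushel and Stern \cite{FS}. The only proof I know of is Sasahira's, which follows their method. When the neck of $Y\#(S^2\times S^2)$ is pinched, the relevant instantons converge on $S^2\times S^2$ to the trivial connection with one bubble. One must locate the bubble, using special representatives of the $\mu$-classes, and glue three connections in the presence of a three-dimensional obstruction space. One must then show that the zero set of the obstruction map is an essential loop in $SO(3)$. This last step rests on Donaldson's computation of the leading term of that map \cite{D1}; see \cite[\S3.3]{S1}.

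Sasahira later built a Floer theory for $q^u$, with a gluing formula for moduli spaces of small dimension \cite{S2}. He deduced non-vanishing for certain connected sums, including $\CP\#\CP$. He also pointed out there that the key to Theorem~\ref{example} is an even class that splits into two odd ones.

\subsection*{What is new}
The contribution of this paper is the following proof. Let $W=(S^2\times S^2)\#\CPb$, with exceptional class $e$, and let $a$ be any odd class of $Y$. Then
\begin{equation}\label{chain}
q^u_{Y\#(S^2\times S^2)}(z,\Sigma,\Sigma')
=q^u_{Y\#W}(z,\Sigma,\Sigma',a+e)
=q_Y(z)\,q_W(\Sigma,\Sigma')
=q_Y(z).
\end{equation}
The last equality uses $W\cong\CP\#2\CPb$. All three equalities come from one gluing statement, Proposition~\ref{sum}, in which $w_2$ is non-zero on \emph{both} sides of the neck. As a result there is no trivial limit, no bubble and no obstruction map. The essential loop is replaced by the Poincar\'e dual of $\mu(a+e)$ in $SO(3)$, which is found by a one-line Chern class computation.

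The nonlinear analysis we quote is textbook material: generic transversality, Uhlenbeck compactness and the unobstructed gluing of two instantons. The original proof needs all of it too. No result of \cite{S1,S2,FS} is assumed.

Several ingredients are borrowed. Blowing up to remove flat connections, the blow-up formula for $q$, and the dimension count for connected sums go back to Donaldson, Kotschick and Morgan--Mrowka \cite{DK,K,MM}. The Dirac description of the torsion class and its value on the gluing parameter are due to Donaldson \cite{D1} and Akbulut--Mrowka--Ruan \cite{AMR}. The idea of detecting the whole gluing parameter by a torsion class of degree three is Donaldson's \cite{D2}.

\section{The invariants}\label{s:def}

This section recalls the definitions of \cite{S1} and checks that they make sense.

\subsection{Cohomology classes}
Lift $P$ to a Hermitian rank two bundle $E$ and fix a connection on $\det E$. The space $\B^*$ of irreducible connections on $P$ modulo gauge is also the space of irreducible connections on $E$ with this determinant, modulo gauge transformations of determinant one. Adding a framing at a point gives an $SO(3)$-bundle $\widetilde\B^*\to\B^*$ and a universal family $\E\to\widetilde\B^*\times X$.

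Let $\eta=SU(2)\times_{\pm1}\R$ be the non-trivial real line bundle on $SO(3)$ and put $t=w_1(\eta)$. Then $H^*(SO(3);\Z_2)=\Z_2[t]/(t^4)$. We identify the generator $c_1(\eta\otimes\C)$ of $H^2(SO(3);\Z)=\Z_2$ with its reduction $t^2$. Since $c_1(E)$ reduces to $w_2(X)$, on $SO(3)\times X$ we have
\begin{equation}\label{c2}
c_2(E\otimes\eta)/\alpha=\langle c_1(E),\alpha\rangle\,t^2=(\alpha\cdot\alpha)\,t^2
\qquad(\alpha\in H_2(X;\Z)).
\end{equation}

Over a fibre of $\widetilde\B^*\to\B^*$ the family $\E$ is $E\otimes\eta$. The Serre spectral sequence gives an exact sequence
\[
0\to H^2(\B^*;\Z)\to H^2(\widetilde\B^*;\Z)\to H^2(SO(3);\Z).
\]
So for even $\alpha$ the class $c_2(\E)/\alpha$ descends to a unique class $\mu(\alpha)\in H^2(\B^*;\Z)$, an integral lift of the usual Donaldson class. It is additive in $\alpha$. It does not depend on the lift $E$, since tensoring $E$ with a line bundle changes $c_2(\E)$ by a class pulled back from $X$.

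Take the spin$^c$ structure $S^\pm$ with determinant $(\det E)^{-1}$. The bundles $S^\pm\otimes E$ have structure group $(SU(2)\times SU(2))/{\pm1}=SO(4)$, so the coupled Dirac operator is the complexification of a real operator $D_A$. Its index is
\[
\tfrac14c_1(E)^2-c_2(E)-\tfrac14\sigma(X)=\iota(P).
\]
The gauge transformation $-1$ acts on the real line $\det\ind D_A$ by $(-1)^{\iota(P)}$. When $\iota(P)$ is even this line therefore descends to $\B^*$, and we put
\[
u=w_1(\det\ind D)\in H^1(\B^*;\Z_2).
\]
In this case $H^1(\B^*;\Z_2)=\Z_2$ by \cite{AMR}, and Sasahira's class $u_1$ is by definition the generator. We check after Lemma~\ref{classes} that $u\ne0$, so that $u=u_1$.

\subsection{Cut-down moduli spaces}
Let $X$ be non-spin, so that no bundle on $X$ has a flat connection. Let $z=(\alpha_1,\dots,\alpha_d)$ be a list of even classes. Represent them by surfaces in general position, with thin closed neighbourhoods $\nu_j$ no three of which meet. The construction of $\mu(\alpha_j)$ also works over $\nu_j$. Choose a section $s_j$ of the complex line bundle over $\B^*(\nu_j)$ with this first Chern class, and put
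\[
N(z)=\{[A]\in M(P): s_j(A|_{\nu_j})=0\text{ for all }j\},\qquad r=\delta(P)-2d.
\]
We use the standard transversality results \cite[\S\S4.3, 5.2, 9.2]{DK}.

\begin{itemize}
\item[(T)] For a generic metric, which may be taken flat on a given small ball, all irreducible instantons on all bundles are \emph{regular}, meaning $H^2_A=0$. They remain irreducible on each $\nu_j$. For generic sections, every subset of the $s_j$ vanishes transversely on every moduli space of irreducibles. If $b^+>0$, a generic metric has no reducible instantons. The same statements hold for the parametrized moduli spaces of generic paths, except that $b^+>1$ is needed to exclude reducibles.
\end{itemize}

Assume $b^+>0$ and make generic choices. For $m\in\Z$, let $P^{(m)}$ be the bundle with $p_1=p_1(P)+4m$. Any $l$ points of $X$ meet at most $2l$ of the $\nu_j$. Hence, if an instanton on $P^{(m)}$ satisfies $s_j=0$ for every $\nu_j$ that misses $l$ given points, (T) implies
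\begin{equation}\label{count}
r-8m+4l\ge0.
\end{equation}
An Uhlenbeck limit of points of $N(z)$, with $l$ bubble points, is such an instanton and has $m\ge l$. If $r\le3$ this forces $m=l=0$, so $N(z)$ is a closed $r$-manifold. Define
\[
q_X(z)=\#N(z)\bmod 2\quad(r=0),\qquad
q_X^u(z)=\langle u,[N(z)]\rangle\quad(r=1,\ \iota(P)\text{ even}).
\]

For $r\le1$, the same count with $r+1$ in place of $r$ shows that a generic path of metrics and sections gives a compact cobordism, provided it meets no reducible instanton on any $P^{(m)}$ with $m\ge0$. When $r=1$, the number $b^+$ is even, hence at least $2$. So $q^u_X$ is independent of the metric and the sections. The same holds for $q_X$ if $b^+>1$.

If $b^+=1$, we regard $q_X$ as depending on a generic metric. Flattening the metric on a sufficiently small ball does not change it, because the period point moves arbitrarily little and so no such reducible appears.

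Finally, if $N(z)$ has dimension $2$ or $3$ and $\alpha$ is even, then $N(z,\alpha)$ is Poincar\'e dual to $\mu(\alpha)$ in the closed manifold $N(z)$. In the two cases we get, modulo $2$,
\begin{equation}\label{last}
q_X(z,\alpha)=\langle\mu(\alpha),[N(z)]\rangle,\qquad
q^u_X(z,\alpha)=\langle u\,\mu(\alpha),[N(z)]\rangle.
\end{equation}
Applied to each entry in turn, this shows that both invariants are multilinear and independent of the surfaces. From now on, homology and cohomology of spaces of connections have coefficients in $\Z_2$.

\section{Connected sums}

Let $X=X_1\#X_2$, formed at points $x_i\in X_i$, and let $P=P_1\#P_2$. Both $p_1$ and $\iota$ are additive, and $\delta(P)=\delta(P_1)+\delta(P_2)+3$. Given connections $A_i$ on $P_i$ and an identification $\rho$ of the fibres over $x_1$ and $x_2$, we can flatten each $A_i$ near $x_i$ in radial gauge and join them by $\rho$. This gives the \emph{spliced} connection $A_1\#_\rho A_2$. Once both fibres are framed, $\rho$ ranges over $SO(3)$.

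\subsection{The topological computation}

\begin{lemma}\label{classes}
Fix $A_1$ irreducible and $A_2$ arbitrary, and define $f\colon SO(3)\to\B^*$ by $f(\rho)=[A_1\#_\rho A_2]$.
\begin{enumerate}
\item[(i)] If $a_i\in H_2(X_i;\Z)$ are both odd, then $f^*\mu(a_1+a_2)=t^2$.
\item[(ii)] If $\iota(P_1)$ and $\iota(P_2)$ are both odd, then $f^*u=t$.
\item[(iii)] If $\iota(P_1)$ and $\iota(P_2)$ are both even, then splicing a loop of framed irreducible connections on $X_1$ to $A_2$, with $\rho$ fixed, preserves the value of $u$ on the loop.
\end{enumerate}
\end{lemma}

\begin{proof}
To join the rank two bundles $E_1$ and $E_2$ we need a lift $\tilde\rho\in SU(2)$ of $\rho$. The bundles with connection obtained from $\tilde\rho$ and $-\tilde\rho$ are identified by the map equal to $+1$ on $E_1$ and $-1$ on $E_2$. So $f$ is represented by a family over $SO(3)$ that equals $E_1$ on the $X_1$ side and $E_2\otimes\eta$ on the $X_2$ side. This family is framed at a point of the $X_1$ side. Its class $c_2/(a_1+a_2)$ is $0+(a_2\cdot a_2)t^2$ by \eqref{c2}, which proves (i).

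By excision for families of real elliptic operators (\cite{AS}; compare \cite[\S7.1]{DK}), the Dirac index bundle of a spliced family is the sum of the index bundles of the two families. In (ii) it is $\ind D_{A_1}+(\ind D_{A_2})\otimes\eta$, whose first Stiefel--Whitney class is $\iota(P_2)\,t=t$. In (iii) the second summand is constant.
\end{proof}

Part (ii), applied to $X=X\#S^4$ with $p_1(P_2)=-4$, shows that $u\neq0$ whenever it is defined.

\subsection{The gluing theorem}
Give each $X_i$ a metric that is flat near $x_i$. Let $g_n$ be the standard connected sum metrics on $X$, with neck size tending to zero. We quote the following from \cite[\S\S7.2, 7.3]{DK}.

\begin{itemize}
\item[(G1)] Every sequence $[A^n]\in M(P,g_n)$ has a subsequence that converges modulo gauge on each $X_i$, away from $x_i$ and $l_i$ further points, to an instanton $A_i$ on some $P_i^{(m_i)}$. Here $m_i\in\Z$ and $l_1+l_2\le m_1+m_2$.

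\item[(G2)] Let $U_i$ be a relatively compact open subset of the regular part of $M(P_i)$. Assume that $\overline U_1$ consists of irreducibles. Assume either that $\overline U_2$ does too, or that $U_2$ is one point with stabilizer $SO(2)$ and $H^1=0$. Let $G\to U_1\times U_2$ be the bundle of triples $[A_1,A_2,\rho]$ modulo gauge. Its fibre $F$ is $SO(3)$ in the first case and $SO(3)/SO(2)=S^2$ in the second.

For large $n$ there is a diffeomorphism $\tau_n$ from $G$ onto an open set of regular points of $M(P,g_n)$, homotopic in $\B^*$ to the splicing map. On compact subsets of $X_i\setminus\{x_i\}$ we have $\tau_n[A_1,A_2,\rho]\to[A_i]$, uniformly on $G$. A sequence converging as in (G1), with $l_i=m_i=0$ and $[A_i]\in U_i$, lies in the image of $\tau_n$ for large $n$.
\end{itemize}

Both statements persist if each $g_n$ is replaced by a sufficiently close metric, by Uhlenbeck compactness and the implicit function theorem. So we may take the $g_n$ generic.

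The reducible case is needed only for the bundle with $p_1=-1$ on $\CPb$, which has $\delta=-1$ and $\iota=0$. This bundle carries exactly one reducible instanton, namely $\R\oplus L$ with $c_1(L)$ a generator. Its stabilizer is $SO(2)$. It is regular for the Fubini--Study metric, which is anti-self-dual with positive scalar curvature \cite{AHS}. It stays regular after a $C^1$-small change making the metric flat near $x_2$ and generic. Since $\delta=-1$, it then has $H^1=0$, and there are no irreducible instantons. We always use such a metric on $\CPb$.

\begin{lemma}\label{cycle}
Let $X_1$ be non-spin with $b^+>0$, and let $N_1=N(z_1)\subset M(P_1)$ be a generic cut-down space of dimension $r_1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $X_2$ is non-spin with $b^+>0$, the space $N_2=N(z_2)\subset M(P_2)$ is generic of dimension $r_2=0$, and $r_1=0$. Put $F=SO(3)$.
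\item[(b)] $X_2=\CPb$, $p_1(P_2)=-1$, the list $z_2$ is empty, $N_2$ is the point $M(P_2)$, and $r_1\in\{0,1\}$. Put $F=S^2$.
\end{enumerate}
Then, for suitable generic choices on $X$, the cycle $N(z_1,z_2)$ is homologous in $\B^*$ to the image of $N_1\times N_2\times F$ under splicing.
\end{lemma}

\begin{proof}
Take the $x_i$ outside all the $\nu_j$, and choose neighbourhoods $U_i$ of the compact sets $N_i$ as in (G2). On $X$ use the metrics $g_n$ and the given sections, perturbed by amounts tending uniformly to zero so as to be generic. Call the resulting cut-down spaces $N^n$.

Apply (G1) to any sequence $[A^n]\in N^n$. We claim that $2m_i\le l_i$ for $i=1,2$. If $b^+(X_i)>0$, this follows from \eqref{count}, since $r_i\le1$. On $\CPb$ it holds because an instanton has $p_1\le0$, which gives $m_2\le0$. Therefore
\[
2(m_1+m_2)\le l_1+l_2\le m_1+m_2 .
\]
As $l_i\ge0$, this forces $l_1=l_2=0$ and $m_1+m_2=0$. The claim now gives $m_i\le0$, so $m_1=m_2=0$. Thus the limit lies in $N_1\times N_2$.

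Let $K\subset U_1\times U_2$ be a closed tubular neighbourhood of $N_1\times N_2$. By the preceding paragraph and (G2), we have $N^n\subset\tau_n(G|_K)$ for large $n$. Pull the sections defining $N^n$ back to the compact manifold $G|_K$. By (G2) they converge uniformly to the pull-backs of the sections defining $N_1\times N_2$, where we identify the line bundles over nearby connections. The limiting sections cut out $G|_{N_1\times N_2}$ transversely and have no common zero on the boundary. For large $n$, the linear homotopy between the two systems of sections therefore has no common zero on the boundary, and the two zero sets are homologous.

Finally, $\tau_n$ is homotopic to splicing. Since $\dim N_i\le1$, we can choose framings at $x_i$ continuously over $N_i$, and these identify $G|_{N_1\times N_2}$ with $N_1\times N_2\times F$.
\end{proof}

\begin{proposition}\label{sum}
In the setting of Lemma~\ref{cycle}, let $a_i\in H_2(X_i;\Z)$ be odd classes. In case \textup{(a)}, if $\iota(P_1)$ and $\iota(P_2)$ are odd, then
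\begin{equation}\label{product}
q^u_{X_1\#X_2}(z_1,z_2,a_1+a_2)=q_{X_1}(z_1)\,q_{X_2}(z_2).
\end{equation}
In case \textup{(b)}, if $r_1=0$, then for a suitable generic metric on $X_1\#\CPb$,
\begin{equation}\label{blow}
q_{X_1\#\CPb}(z_1,a_1+a_2)=q_{X_1}(z_1).
\end{equation}
In case \textup{(b)}, if $r_1=1$ and $\iota(P_1)$ is even, then
\begin{equation}\label{blowu}
q^u_{X_1\#\CPb}(z_1,a_1+a_2)=q^u_{X_1}(z_1).
\end{equation}
\end{proposition}

\begin{proof}
The class $a_1+a_2$ is even. Write $\mu=\mu(a_1+a_2)$. By \eqref{last} and Lemma~\ref{cycle}, each left side is the value of $u\mu$ or of $\mu$ on $N_1\times N_2\times F$.

In case (a), Lemma~\ref{classes}(i) and (ii) give $u\mu=t^3\ne0$ on each copy of $SO(3)$. There are $\#N_1\cdot\#N_2$ copies, which proves \eqref{product}.

In case (b), the class $\mu$ is non-zero on each copy of $S^2$, because its pull-back under $SO(3)\to S^2$ is $t^2\ne0$. This proves \eqref{blow}. If $r_1=1$, let $C$ be a circle of $N_1$. On $C\times S^2$ the class $u$ is pulled back from $C$, and by Lemma~\ref{classes}(iii) it agrees there with the class $u$ of $X_1$. Hence $\langle u\mu,[C\times S^2]\rangle=\langle u,[C]\rangle$. Summing over $C$ proves \eqref{blowu}.
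\end{proof}

\section{Proofs of the theorems}

We need one number, which was computed by Kotschick \cite{K}. We include the classical Riemann--Roch argument for it.

\begin{lemma}\label{plane}
For the bundle on $\CP$ with $p_1=-3$, which has $\delta=0$, we have $q_{\CP}=1$.
\end{lemma}

\begin{proof}
Since $b^-(\CP)=0$, no metric admits a non-flat reducible instanton. So it suffices to show that the Fubini--Study moduli space is one regular point. Take $E=T\CP$, for which $c_1^2-4c_2=-3$. The metric is K\"ahler--Einstein, so its Levi-Civita connection $A_0$ induces an instanton on $P$.

Let $A$ be any instanton, lifted to $E$ with the same determinant as $A_0$. The connection on $V=\operatorname{Hom}((E,A_0),(E,A))$ is anti-self-dual, so it makes $V$ holomorphic. By the Bochner formula, holomorphic sections of $V$ are parallel, and $V^*\otimes\mathcal O(-3)$ has no non-zero holomorphic section. Thus $H^2(V)=0$ by Serre duality. Riemann--Roch gives
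\[
\chi(V)=4+c_1(E)^2-4c_2(E)=1,
\]
so $V$ has a non-zero parallel section. Both connections are irreducible, so a multiple of this section is a gauge equivalence from $A_0$ to $A$.

Finally, $H^2_{A_0}\cong H^0_{A_0}\oplus H^2(\operatorname{End}_0E)$ on a K\"ahler surface \cite[\S6.4]{DK}. The first summand vanishes by irreducibility, and the second by the case $A=A_0$ above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be the blow-up of $\CP$ at two points, with standard classes $h,e_1,e_2$. The pencils of lines through the two points define a map $W\to\mathbb{CP}^1\times\mathbb{CP}^1$, which blows down the proper transform of the line joining them. Hence
\[
W\cong(S^2\times S^2)\#\CPb,\qquad \Sigma=h-e_1,\quad\Sigma'=h-e_2,
\]
with exceptional class $e=h-e_1-e_2$. Apply \eqref{blow} twice, with $a_1=h$ and $a_2=-e_i$, and then Lemma~\ref{plane}. This gives a generic metric on $W$ for which
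\[
q_W(\Sigma,\Sigma')=q_{\CP\#\CPb}(h-e_1)=q_{\CP}=1 .
\]
The bundle on $W$ has $p_1=-5$. Since $\sigma(W)=-1$, it has $\iota=-1$.

Now let $X=Y\#(S^2\times S^2)$, with the bundle $P$ given by $p_1(P)=p_1(Q)-4$. By hypothesis $\iota(Q)$ is odd, so $\iota(P)$ is even, and $\delta(P)=2(d+2)+1$. Since $Y$ is non-spin, it has an odd class $a$. Consider the two decompositions
\[
X\#\CPb=Y\#W .
\]
Both give the bundle with $p_1=p_1(Q)-5$. Apply \eqref{blowu} to the first and \eqref{product} to the second, each time with $a_1=a$ and $a_2=e$. As $q^u$ is independent of the metric,
\[
q^u_X(z,\Sigma,\Sigma')
=q^u_{Y\#W}(z,\Sigma,\Sigma',a+e)
=q_Y(z)\,q_W(\Sigma,\Sigma')
=q_Y(z).
\]
This is \eqref{chain}. The generic metric on $Y$ was arbitrary, and $b^+(Y)=1$ was allowed throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $X_1=\CP\#\CPb$, with classes $h_1,e$ and $p_1(P_1)=-4$. Let $X_2=\CP$, with class $h_2$ and $p_1(P_2)=-3$. Both bundles have $\iota=-1$. By \eqref{blow} and Lemma~\ref{plane}, $q_{X_1}(e-h_1)=1$ for a suitable metric. Now \eqref{product}, with $a_1=-e$ and $a_2=h_2$, gives
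\[
q^u_{X_1\#X_2}(e-h_1,\,h_2-e)=q_{X_1}(e-h_1)\,q_{\CP}=1. \qedhere
\]
\end{proof}

\begin{thebibliography}{AMR}

\bibitem[AMR]{AMR} S. Akbulut, T. Mrowka and Y. Ruan, \emph{Torsion classes and a universal constraint on Donaldson invariants for odd manifolds}, Trans. Amer. Math. Soc. \textbf{347} (1995), 63--76.

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators IV, V}, Ann. of Math. \textbf{93} (1971), 119--138, 139--149.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Connections, cohomology and the intersection forms of $4$-manifolds}, J. Differential Geom. \textbf{24} (1986), 275--341.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Yang--Mills invariants of four-manifolds}, in: Geometry of Low-Dimensional Manifolds 1, London Math. Soc. Lecture Note Ser. 150, Cambridge Univ. Press, 1990, 5--40.

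\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford Univ. Press, 1990.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{$2$-torsion instanton invariants}, J. Amer. Math. Soc. \textbf{6} (1993), 299--339.

\bibitem[K]{K} D. Kotschick, \emph{$SO(3)$-invariants for $4$-manifolds with $b_2^+=1$}, Proc. London Math. Soc. \textbf{63} (1991), 426--448.

\bibitem[MM]{MM} J. W. Morgan and T. S. Mrowka, \emph{A note on Donaldson's polynomial invariants}, Internat. Math. Res. Notices (1992), no. 10, 223--230.

\bibitem[S1]{S1} H. Sasahira, \emph{An $SO(3)$-version of $2$-torsion instanton invariants}, J. Math. Sci. Univ. Tokyo \textbf{15} (2008), 257--289; arXiv:math/0701469. Numbering refers to the arXiv version.

\bibitem[S2]{S2} H. Sasahira, \emph{Floer homology for $2$-torsion instanton invariants}, Asian J. Math. \textbf{17} (2013), 471--524; arXiv:0811.0644.

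\end{thebibliography}

\end{document}
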